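\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\by}{\bar y}
\newcommand{\bmu}{\bar\mu}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}

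\title{Eventual separation and convergence to equilibrium\\
for a generalized fractional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the longtime behavior of the viscous or nonviscous Cahn--Hilliard system in which the two Laplacians are replaced by powers $A^{2r}$ and $B^{2\sigma}$ of two unrelated selfadjoint operators. For the logarithmic potential, we prove that every solution stays uniformly away from the pure phases after a finite time, and that the order parameter and the chemical potential converge uniformly to a single equilibrium. If $A$ and $B$ are second-order elliptic operators, possibly with measurable coefficients, this holds in every space dimension, for all $r>0$ and all $0<\sigma\le1/2$. The restriction on $\sigma$ is sharp. The result covers the supercritical range, where the known estimates do not even give the continuity of the order parameter. Its core is a regularization theorem that has no scaling condition: a weak solution that is close to a separated equilibrium in a dual norm coincides, a little later, with a regular solution. Whether separation holds at all positive times is not decided here.
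\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set. This paper is concerned with the behavior for large times of the solutions to
\begin{align}
 &\dt y+A^{2r}\mu=0, \label{I1}\\
 &\tau\dt y+B^{2\sigma}y+f'(y)=\mu+u, \label{I2}\\
 &y(0)=y_0. \label{I3}
\end{align}
The system was introduced by Colli, Gilardi and Sprekels \cite{CGS1}, who proved that it is well posed. The operators $A$ and $B$ are nonnegative and selfadjoint in $L^2(\Omega)$, have compact resolvents, and need not be related to each other. Their powers are spectral, with $r,\sigma>0$. The unknowns are the order parameter $y$ and the chemical potential $\mu$, while the viscosity $\tau\ge0$ and the source $u$ are given. The classical Cahn--Hilliard equation is the case where $\tau=0$, $r=\sigma=1/2$, and $A=B$ is the Neumann Laplacian. The potentials we have in mind are
\begin{align}
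 &f_{log}(s):=(1+s)\ln(1+s)+(1-s)\ln(1-s)-c_1s^2,\quad |s|\le1, \label{flog}\\
 &f_{reg}(s):=\tfrac14(s^2-1)^2,\quad s\in\R, \label{freg}
\end{align}
with $c_1>1$. Two questions are basic for the longtime analysis. Does the solution with $f=f_{log}$ end up at a positive distance from the pure phases $\pm1$? Does it converge to one equilibrium, although the equilibria may form continua?

For the classical equation in dimension $d\le3$, both answers are known. Convergence for regular analytic potentials is due to Rybka and Hoffmann \cite{RH}. Abels and Wilke \cite{AW} proved eventual separation and convergence for $f_{log}$. Separation at all positive times holds for $d\le2$ by \cite{MZ} and is a well-known open problem for $d=3$; see the survey \cite{Wu}. It holds for $d=3$ in the nonlocal model with an integrable kernel \cite{Poi}. For the local equation with a variable mobility, Grasselli and Poiatti \cite{GrP} obtained convergence in the energy norm without separation of the whole trajectory.

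Much less is known for fractional operators. The model with a regional fractional Laplacian and a singular potential was studied in \cite{ABG}. Convergence was proved in \cite{ASS} for the restricted fractional Laplacian and a class of regular analytic potentials. Separation is available for $2r=1$ in two dimensions \cite{GGG,GP}. For \eqref{I1}--\eqref{I3}, the elements of the $\omega$-limit set are characterized in \cite{CGS2}. In the mass conserving case, that paper obtains a constant limiting chemical potential under the \emph{assumption} that the solution is separated, and the control theory of \cite{CGS3} rests on an assumption of the same kind. Very recently, Bonfoh, Grasselli and Schimperna \cite{BGS} constructed the global attractor for powers of the Neumann Laplacian. They list the convergence to a single equilibrium as an open problem, and they name separation and a \L ojasiewicz--Simon inequality as the missing ingredients.

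The difficulty is one of scaling. The argument of \cite{AW} needs the trajectory to be relatively compact in $C(\overline\Omega)$, so that it inherits the separation of its limit points. For powers of one Laplacian, the known estimates bound $y(t)$ in Sobolev spaces of order at most $2r+4\sigma$. They give no uniform control if $2r+4\sigma\le d/2$, which happens for $d=3$ even if $2r=1$. For unrelated operators the estimates are weaker still. Nor is a comparison principle available in general.

We answer both questions without any scaling condition. We only ask that $A^{2r}$ and $B^{2\sigma}$ have some elliptic estimate from $L^p$ into $L^\infty$, with $p$ as large as we please, and that the \emph{stationary} problem obey a maximum principle. Then every solution is eventually separated, and $(y,\mu)$ converges in $L^\infty(\Omega)$, with a rate, to a single equilibrium (Theorem~\ref{Main}). For $f_{reg}$, the same theorem says that every solution becomes bounded and converges uniformly, in any dimension. Without the maximum principle, we obtain an exact criterion: a solution is eventually separated if and only if its $\omega$-limit set is uniformly separated (Corollary~\ref{Criterion}).

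The proof does not estimate the weak solution in a strong nor\nobreak m. Instead, it constructs a small control that steers a regular solution \emph{exactly} onto the weak one. Because the potential is semiconvex, the difference of the two solutions is concentrated on low frequencies at some time of every interval of length $h$. A short pulse transfers these frequencies to the regular solution. This reduces the difference by a factor $\varkappa$ that we may prescribe, at a cost of $C_\varkappa h^{-N}$ times the difference, and $N$ does not depend on $\varkappa$. On dyadic intervals the costs are therefore summable, whatever $N$ is, and the difference vanishes in finite time. Since $A$ and $B$ share no scale of Sobolev spaces, we measure regularity by time derivatives instead of space derivatives.

Several ideas are borrowed. The dyadic intervals with growing frequency cutoffs follow Lebeau and Robbiano \cite{LR}, and the role of the low modes goes back to Foias and Prodi \cite{FP}. The regularization theorem is close in spirit to the small perturbation theorem of Savin \cite{Sav} and to the use of weak-strong uniqueness in \cite{ABP}. The convergence proof follows Simon \cite{Sim}. We obtain the gradient inequality by removing the high modes through convexity, as in \cite{Am}; see \cite{Chill} for finite-dimensional reductions of such inequalities and \cite{FIP} for an earlier nonsmooth version.

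We do not prove separation at all positive times. In particular, that problem remains open for the classical equation in three dimensions.

The paper is organized as follows. Section~\ref{STAT} states the assumptions and the results, and Section~\ref{AUX} collects some tools. Section~\ref{FORCED} solves the system with a small regular forcing near an equilibrium, and Section~\ref{REG} contains the iteration just described. Eventual separation and convergence are proved in Sections~\ref{SEP} and~\ref{CONV}.

\section{Statement of the problem and results}\label{STAT}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $H:=L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We fix $r,\sigma>0$ and $\tau\ge0$. As in \cite{CGS1}, we assume that
\begin{equation}\label{hpAB}
 \text{$A$ and $B$ are nonnegative selfadjoint operators in $H$ with compact resolvents.}
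\end{equation}
We set
\[
 \cA:=A^{2r},\qquad \cB:=B^{2\sigma},\qquad V:=D(B^\sigma),\qquad \|v\|_V^2:=\|v\|^2+\|B^\sigma v\|^2,
\]
and identify $H$ with a subspace of $V^*$. Let $\lambda_1$ be the first eigenvalue of $A$. We assume that
\begin{equation}\label{hpl1}
 \text{either $\lambda_1>0$, or $\ker A$ is the space of constants and $1\in V$.}
\end{equation}
In both cases we put $\cC:=\ker A$ and $H_0:=\cC^\perp$.

The potential is given together with an open interval $I\ni0$, bounded or not, and a number $\ell\ge0$. We require that
\begin{align}
 &f:\R\to(-\infty,+\infty]\text{ is l.s.c.},\quad f\in C^\infty(I),\quad f=+\infty\text{ outside }\overline I, \label{hpf1}\\
 &s\mapsto f(s)+\tfrac\ell2s^2\text{ is convex},\quad \lim_{|s|\to\infty}f(s)/s^2=+\infty. \label{hpf2}
\end{align}
We split $f=\hat\beta+\hat\pi$, where $\hat\pi(s):=f(0)+f'(0)s-\frac\ell2s^2$, and we set $\pi:=\hat\pi'$. Thus $\hat\beta$ is convex and nonnegative. The data satisfy
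\begin{equation}\label{hpdata}
 u\in L^\infty(\Omega),\qquad y_0\in V,\qquad f(y_0)\in L^1(\Omega),\qquad \mean y_0\in I\ \text{ if }\lambda_1=0,
\end{equation}
where $\mean v:=|\Omega|^{-1}\iO v$. We put $m:=\mean y_0$ if $\lambda_1=0$, and $m:=0$ otherwise. Conditions \eqref{hpAB}--\eqref{hpdata} are in force throughout the paper.

A \emph{solution} is a pair $(y,\mu)$ with $y(0)=y_0$ such that, for every $T>0$,
\begin{gather*}
 y\in H^1(0,T;D(A^r)^*)\cap L^\infty(0,T;V),\qquad \tau\dt y\in L^2(0,T;H),\\
 \mu\in L^2(0,T;D(A^r)),\qquad f(y)\in L^1(\Omega\times(0,T)),
\end{gather*}
and such that, at almost every time,
\begin{align}
 &\langle\dt y,v\rangle+(A^r\mu,A^rv)=0\quad\text{for every }v\in D(A^r), \label{prima}\\
 &(\tau\dt y+\pi(y)-u-\mu,y-z)+(B^\sigma y,B^\sigma(y-z))+\iO\hat\beta(y)\le\iO\hat\beta(z) \label{seconda}
\end{align}
for every $z\in V$. By \cite[Thm.~2.6]{CGS1}, a solution exists and its component $y$ is unique. That theorem is stated for smooth domains in $\R^3$, but its proof uses neither the dimension nor the smoothness. Our results apply to any solution.

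The energy and the phase space are
\[
 E(z):=\tfrac12\|B^\sigma z\|^2+\iO f(z)-(u,z),\qquad
 \cX:=\{z\in V:\ z-m\in H_0,\ E(z)<+\infty\}.
\]
Let $\cN$ be the inverse of $\cA$ on $H_0$. For $v,w\in H_0$ we define
\[
 \cM v:=\cN v+\tau v,\qquad (v,w)_*:=(\cM v,w),\qquad \|v\|_*^2:=(v,v)_*,
\]
and we denote by $\cH$ the completion of $H_0$ in this norm. For the classical equation, $\|\cdot\|_*$ is the $H^{-1}$ norm. With
\[
 Q(v):=\tfrac12\|B^\sigma v\|^2-\tfrac\ell2\|v\|^2,
\]
we write $\zeta\in\partial E(w)$ if $w\in\cX$, $\zeta\in\cH$, and
\begin{equation}\label{subdiff}
 E(z)\ge E(w)+(\zeta,z-w)_*+Q(z-w)\quad\text{for every }z\in\cX.
\end{equation}
An \emph{equilibrium} is an element $\by$ with $0\in\partial E(\by)$. The $\omega$-limit set $\omega(y)$ consists of the limits in $H$ of sequences $y(t_n)$ with $t_n\to\infty$. We call a function \emph{separated} if it takes its values, almost everywhere, in a compact subset of $I$. For $I=\R$ this means that it is bounded.

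The following conditions are assumed only where they are mentioned. In the first one, $L$ stands for $\cA$ or $\cB$.
\begin{itemize}
\item[(E)] There are $p\in[2,\infty)$ and $C>0$ such that $\|v\|_\infty\le C(\|Lv\|_p+\|v\|)$ for every $v\in D(L)$ with $Lv\in L^p(\Omega)$.
\item[(M)] If $v\in V$ and $a>0$, then $\min\{v,a\}\in V$ and $\|B^\sigma\min\{v,a\}\|\le\|B^\sigma v\|$.
\item[(S)] $f'(s)\to-\infty$ as $s\searrow\inf I$, and $f'(s)\to+\infty$ as $s\nearrow\sup I$.
\end{itemize}
If $\cB$ satisfies (E), every separated equilibrium solves $\cB\by+f'(\by)=u+\bmu$ for a unique $\bmu\in\cC$ (see Proposition~\ref{Separated}). We call $\bmu$ its chemical potential.

\begin{remark}\label{Examples}
The potentials \eqref{flog}--\eqref{freg} satisfy \eqref{hpf1}--\eqref{hpf2} and (S), and are analytic in $I$. No condition is imposed on the growth of $f''$.

As for the operators, let $L$ be as in \eqref{hpAB}. Suppose that $e^{-tL}$ is sub-Markovian and that $\|e^{-tL}v\|_\infty\le ct^{-n/4}\|v\|$ for $0<t\le1$ and some $n>0$. Then $L^s$ satisfies (E) for \emph{every} $s>0$. Indeed, interpolation gives $\|e^{-tL}v\|_\infty\le ct^{-n/(2p)}\|v\|_p$ for $t\le1$, and this norm decays exponentially if $v\perp\ker L$. It then suffices to take $p>n/(2s)$ in the formula $L^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tL}dt$, valid on $(\ker L)^\perp$, and to note that $\ker L\subset L^\infty(\Omega)$. Moreover, if $B=L$ and $\sigma\le1/2$, then $e^{-t\cB}$ is sub-Markovian by subordination, and (M) is the Beurling--Deny criterion \cite[Ch.~1]{Dav}.

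These hypotheses hold for symmetric, uniformly elliptic operators $-\operatorname{div}(a(x)\nabla)$ with bounded measurable coefficients in a bounded connected Lipschitz domain, under Dirichlet or Neumann conditions. They also hold for the restricted and regional fractional Laplacians, whose forms are Dirichlet forms with a Sobolev inequality \cite[Ch.~2]{Dav}. Subject to \eqref{hpl1}, one may choose $A$ and $B$ independently from this list. This includes the models of \cite{ABG,BGS}.
\end{remark}

Here is our main result.

\begin{theorem}\label{Main}
Suppose that $\cA$ and $\cB$ satisfy {\rm(E)}, and that {\rm(M)} and {\rm(S)} hold.

\noindent
$i)$ There are a compact set $K\subset I$ and a constant $C$, which depend on $y_0$ only through $m$, such that every solution satisfies
\begin{equation}\label{sep}
 y(x,t)\in K\quad\text{and}\quad|\mu(x,t)|\le C\quad\text{a.e.\ in }\Omega\times(n,n+1)
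\end{equation}
for all integers $n\ge0$ with at most $2+C\,(E(y_0)-\inf_\cX E)$ exceptions. In particular, every solution is separated on some half-line $[T,+\infty)$.

\noindent
$ii)$ Assume in addition that $f$ is real analytic in $I$. Then, for every solution, there are a separated equilibrium $\by$, with chemical potential $\bmu$, and constants $\theta\in(0,1/2]$ and $T,C'>0$ such that
\begin{equation}\label{rate}
 \|y(t)-\by\|_\infty+\|\mu(t)-\bmu\|_\infty\le C'\varrho(t)\quad\text{for a.a.\ }t\ge T.
\end{equation}
Here $\varrho(t)=(1+t)^{-\theta/(1-2\theta)}$ if $\theta<1/2$, and $\varrho(t)=e^{-t/C'}$ if $\theta=1/2$.
\end{theorem}

\begin{remark}\label{Sharp}
Let $f=f_{log}$, and let $A=B$ be the Neumann Laplacian in $(0,\pi)^d$. Theorem~\ref{Main} applies for all $r>0$, $\tau\ge0$ and $\sigma\le1/2$. For every $\sigma>1/2$, on the other hand, there is some $u\in L^\infty(\Omega)$ for which a stationary solution touches a pure phase. We give the example in Section~\ref{SEP}.
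\end{remark}

Theorem~\ref{Main} rests on the next result, which needs neither (M) nor (S).

\begin{theorem}\label{Regularization}
Suppose that $\cA$ and $\cB$ satisfy {\rm(E)}. There is an exponent $N$, and for every compact set $K\subset I$ there are $\varepsilon_K,C_K>0$, with the following property. Let $\by$ be an equilibrium with values in $K$, let $t_0\ge0$ and $h\in(0,1]$, and let $(y,\mu)$ be a solution with
\[
 \|y(t_0)-\by\|_*\le\varepsilon_Kh^N.
\]
Then $y$ is separated in $\Omega\times(t_0+h,t_0+2)$, and
\begin{equation}\label{smoothing}
 \|y(t)-\by\|_\infty+\|\mu(t)-\bmu\|_\infty\le C_Kh^{-N}\|y(t_0)-\by\|_*
\end{equation}
for a.a.\ $t\in(t_0+h,t_0+2)$.
\end{theorem}

\begin{corollary}\label{Criterion}
Suppose that $\cA$ and $\cB$ satisfy {\rm(E)}. A solution is separated on some half-line if and only if the elements of $\omega(y)$ take their values in a common compact subset of $I$.
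\end{corollary}

Convergence in the energy norm needs no condition on $A$ beyond \eqref{hpAB}--\eqref{hpl1}.

\begin{theorem}\label{Convergence}
Suppose that $\cB$ satisfies {\rm(E)} and that $f$ is real analytic in $I$. If $\omega(y)$ contains a separated element $\by$, then $y(t)\to\by$ in $V$ as $t\to\infty$, and $\|y(t)-\by\|_*\le C'\varrho(t)$ with $\varrho$ as in Theorem~\ref{Main}. Such an element always exists if {\rm(M)} and {\rm(S)} hold.
\end{theorem}

\section{Auxiliary material}\label{AUX}

The letter $c$ denotes constants that may change from line to line. They depend on the structure of the system, on $u$ and on $m$. In Sections~\ref{FORCED} and~\ref{REG} they may also depend on $K$, but not otherwise on $\by$. A prime on a function of time denotes the time derivative.

The embedding $V\subset H$ is compact, and $\|\cdot\|_*$ is a continuous norm on $H_0$. By Ehrling's lemma, for every $\epsilon>0$ there is $c_\epsilon$ such that $\|v\|^2\le\epsilon\|v\|_V^2+c_\epsilon\|v\|_*^2$ on $V\cap H_0$. We fix $\Lambda_0>0$ such that
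\begin{equation}\label{ehrling}
 (2\ell+2)\|v\|^2\le\tfrac12\|v\|_V^2+\Lambda_0\|v\|_*^2\quad\text{for every }v\in V\cap H_0.
\end{equation}
In particular, $Q(v)\ge-\frac{\Lambda_0}2\|v\|_*^2$. By \eqref{hpf1}--\eqref{hpf2}, the functional $E$ is weakly l.s.c.\ on $V$, and for every $R>0$ we have
\begin{equation}\label{coerc}
 E(z)\ge\tfrac12\|B^\sigma z\|^2+R\|z\|^2-c_R\quad\text{for every }z\in V.
\end{equation}
Taking $z=m$ in \eqref{subdiff} and using \eqref{coerc}, we find that
\begin{equation}\label{bounded}
 \|w\|_V+|E(w)|\le c\quad\text{whenever }\zeta\in\partial E(w)\text{ and }\|\zeta\|_*\le1.
\end{equation}

\begin{proposition}\label{Flow}
$i)$ Every solution satisfies $-y'(t)\in\partial E(y(t))$ for a.a.\ $t$. Moreover, $y$ is bounded in $V$ and continuous in $H$, and
\begin{equation}\label{energy}
 E(y(s))-E(y(t))=\int_s^t\|y'\|_*^2\quad\text{for }0\le s\le t.
\end{equation}
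$ii)$ If $\zeta_n\in\partial E(w_n)$ and $\|\zeta_n\|_*\to0$, then a subsequence of $w_n$ converges in $H$ to an equilibrium $\by$, and $E(w_n)\to E(\by)$ along it.

\noindent
$iii)$ The set $\omega(y)$ is nonempty and attracts $y(t)$ in $H$. Every $\by\in\omega(y)$ is an equilibrium, and $E(y(t))\to E(\by)$.
\end{proposition}

\begin{proof}
Testing \eqref{prima} by $\cC$ shows that $y(t)-m\in H_0$. Hence $y-m\in H^1(0,T;\cH)$ for every $T$. As $\hat\pi$ is quadratic, \eqref{seconda} is the same as
\begin{equation}\label{secondabis}
 E(z)\ge E(y)+(\mu-\tau y',z-y)+Q(z-y)\quad\text{for every }z\in V.
\end{equation}
For $z\in\cX$, the choice $v=\cN(z-y)$ in \eqref{prima} gives $(\mu-\tau y',z-y)=-(y',z-y)_*$. Thus $-y'\in\partial E(y)$.

Let $\Phi(v):=E(m+v)+\frac{\Lambda_0}2\|v\|_*^2$ if $m+v\in\cX$, and $\Phi(v):=+\infty$ otherwise. By \eqref{ehrling}--\eqref{coerc}, $\Phi$ is convex and l.s.c.\ on $\cH$, and $-y'+\Lambda_0(y-m)$ is a subgradient of $\Phi$ at $y-m$. The chain rule \cite[Lemme~3.3]{Bre} yields \eqref{energy}. Boundedness in $V$ follows from \eqref{coerc}, and continuity in $H$ from Ehrling's lemma.

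In $ii)$, by \eqref{bounded}, a subsequence converges weakly in $V$ and strongly in $H$ to some $\by\in\cX$. Lower semicontinuity in \eqref{subdiff} gives $0\in\partial E(\by)$. The choice $z=\by$ in \eqref{subdiff} gives $\limsup E(w_n)\le E(\by)$.

The first claim in $iii)$ follows from compactness. If $y(t_n)\to\by$ with $t_n\to\infty$, then \eqref{energy} provides $s_n\in(t_n,t_n+1)$ such that $-y'(s_n)\in\partial E(y(s_n))$, $\|y'(s_n)\|_*\to0$ and $\|y(s_n)-y(t_n)\|_*\to0$. We apply $ii)$ and recall that $E(y(t))$ is monotone.
\end{proof}

Condition (E) persists if $p$ is increased. We may therefore use one exponent for both operators and assume that
\begin{equation}\label{pk}
 p=2k-1\quad\text{for an integer }k\ge2.
\end{equation}
For $q\in[2,\infty]$ we define $q^+$ by $1/q^+:=\max\{1/q-1/p,0\}$. Starting from $q=2$, the map $q\mapsto q^+$ reaches $\infty$ in $k$ steps. For $\Lambda\ge1$, let $P_\Lambda$ be the orthogonal projection onto the span of the eigenfunctions of $\cB$ with eigenvalues at most $\Lambda$.

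\begin{proposition}\label{Bootstrap}
If $L\in\{\cA,\cB\}$ satisfies {\rm(E)}, then
\begin{equation}\label{gain}
 \|v\|_{q^+}\le c\,(\|Lv\|_q+\|v\|)\quad\text{for }v\in D(L)\text{ and }2\le q\le\infty.
\end{equation}
If moreover $|Lv|\le C_0|v|+G$ with $G\in L^p(\Omega)$, then
\begin{equation}\label{boot}
 \|v\|_\infty\le c(C_0)\,(\|G\|_p+\|v\|).
\end{equation}
If $\cB$ satisfies {\rm(E)}, then
\begin{equation}\label{bernstein}
 \|P_\Lambda v\|_\infty+\|\cB P_\Lambda v\|_\infty\le c\,\Lambda^{k+1}\|v\|\quad\text{for }v\in H.
\end{equation}
If $\cA$ satisfies {\rm(E)}, then
\begin{equation}\label{Mq}
 \|\cN v\|_\infty\le c\|v\|_p,\qquad\|\cM v\|_q\le c\|v\|_q\quad\text{for }v\in H_0\text{ and }2\le q\le\infty.
\end{equation}
\end{proposition}

\begin{proof}
By (E), the finite-dimensional space $\ker L$ consists of bounded functions. Let $\Pi$ be the orthogonal projection onto it, and let $T:=(L+\Pi)^{-1}$. By (E), $T$ is bounded from $L^p$ into $L^\infty$. Being symmetric, it is also bounded from $L^1$ into $L^{p/(p-1)}$. By the Riesz--Thorin theorem it is bounded from $L^q$ into $L^{q^+}$. Now \eqref{gain} follows from $v=T(Lv+\Pi v)$.

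To get \eqref{boot}, we apply \eqref{gain} $k$ times, replacing $q$ by $\min\{q,p\}$ at each step. Iterating \eqref{gain} also gives $\|v\|_\infty\le c\sum_{j=0}^k\|L^jv\|$, whence \eqref{bernstein}. Finally, \eqref{Mq} follows from \eqref{gain} applied to $\cN v$.
\end{proof}

For the rest of this section, let $\cB$ satisfy (E). Its eigenfunctions are then bounded. If $\lambda_1=0$, we fix an eigenfunction $e_*$ of $\cB$ with $\mean e_*=1$, which exists by completeness, and we set
\[
 \Pi_0v:=v-(\mean v)\,e_*.
\]
If $\lambda_1>0$, we let $\Pi_0$ be the identity. This projection onto $H_0$ is bounded in $H$, in $V$ and in $L^\infty(\Omega)$. It follows that $V\cap H_0\cap L^\infty(\Omega)$ is dense in $V\cap H_0$ and in $H_0$, and that a functional in $V^*$ which vanishes on $V\cap H_0$ belongs to $\cC$. Testing by $e_*$, we also see that
\begin{equation}\label{multiplier}
 \cB v=G+a\ \text{ with }G\in H\text{ and }a\in\cC\quad\text{implies}\quad|a|\le c\,(\|v\|+\|G\|).
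\end{equation}

\begin{proposition}\label{Separated}
Let $w\in\cX$ be separated.

\noindent
$i)$ If $w\in D(\cB)$, then
\begin{equation}\label{tangent}
 E(z)\ge E(w)+(\cB w+f'(w)-u,z-w)+Q(z-w)\quad\text{for every }z\in V.
\end{equation}
$ii)$ If $w$ is an equilibrium, then $w\in D(\cB)$ and $\cB w+f'(w)-u\in\cC$.

\noindent
$iii)$ If $w=y(t)$ at a time where \eqref{secondabis} holds, then $w\in D(\cB)$ and $\mu=\tau y'+\cB y+f'(y)-u$ at that time.
\end{proposition}

\begin{proof}
The first claim follows from the convexity of $f(s)+\frac\ell2s^2$. For the other two, we take $z=w\pm\epsilon\phi$ in \eqref{subdiff} and in \eqref{secondabis}. Here $\phi$ is bounded and belongs to $V\cap H_0$ and to $V$, respectively. We divide by $\epsilon$, let $\epsilon\searrow0$, and use density.
\end{proof}

Let $J$ be a bounded interval. We say that $g$ is a \emph{regular path on $J$ with residual} $F\in L^2(J;H)$ if $g$ is separated in $\Omega\times J$, $g-m\in H^1(J;H_0)$, $g\in L^2(J;D(\cB))$, and
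\[
 \cM g'+\cB g+f'(g)-u-F\in\cC\quad\text{a.e.\ in }J.
\]
The next estimate is the only information on the weak solution that enters the iteration.

\begin{proposition}\label{Relative}
Let $y$ be a solution, let $g$ be a regular path on $(s,t)\subset(0,2)$ with residual $F$, and let $b:=y-g$. Then
\begin{equation}\label{relative}
 \|b(t)\|_*^2+\int_s^t\|b\|_V^2\le e^{2\Lambda_0}\Bigl(\|b(s)\|_*^2+2\int_s^t\|F\|_{V^*}^2\Bigr).
\end{equation}
Moreover, two regular paths with the same residual and the same initial value coincide.
\end{proposition}

\begin{proof}
We write \eqref{subdiff} with $w=y$, $\zeta=-y'$, $z=g$, and \eqref{tangent} with $w=g$, $z=y$. Since $b\in H_0$, their sum is $(b',b)_*+2Q(b)\le-(F,b)$. By \eqref{ehrling} and Young's inequality,
\[
 \frac d{dt}\|b\|_*^2+\|b\|_V^2\le\Lambda_0\|b\|_*^2+2\|F\|_{V^*}^2,
\]
and Gronwall's lemma gives \eqref{relative}. For two regular paths, we argue in the same way, using \eqref{tangent} twice.
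\end{proof}

\section{The forced problem near an equilibrium}\label{FORCED}

In this section and the next, $\cA$ and $\cB$ satisfy (E), and $\by$ is an equilibrium with values in a compact set $K\subset I$. We fix $\delta>0$ with $K+[-2\delta,2\delta]\subset I$, and we set $W:=f''(\by)$. Thus $-\ell\le W\le c$.

With $J:=(-\infty,2)$ and $k$ as in \eqref{pk}, we introduce the Banach space
\begin{gather*}
 X:=\{z\in H^k(J;H)\cap L^\infty(\Omega\times J):\ z(t)=0\text{ for }t\le0\},\\
 \|z\|_X:=\|z\|_{L^\infty(\Omega\times J)}+\|\dt^kz\|_{L^2(\Omega\times J)}.
\end{gather*}
The time derivatives of lower order are controlled by Poincar\'e's inequality on $(0,2)$.

\step{Calculus in the space $X$}
We recall the Gagliardo--Nirenberg and Moser inequalities \cite{Nir,Mos} for real functions $\phi,\psi\in H^k(J)$. They pass from the line to the half-line by a reflection of higher order. With norms taken over $J$, they read
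\begin{align*}
 &\|\phi'\|_{L^\infty}\le c\,\|\phi\|_{L^\infty}^{1-2/p}\|\phi^{(k)}\|_{L^2}^{2/p},\\
 &\|(\phi\psi)^{(k)}\|_{L^2}\le c\,\bigl(\|\phi\|_{L^\infty}\|\psi^{(k)}\|_{L^2}+\|\psi\|_{L^\infty}\|\phi^{(k)}\|_{L^2}\bigr),\\
 &\|(f''(a+\phi))^{(k)}\|_{L^2}\le c\,\|\phi^{(k)}\|_{L^2}\quad\text{if $a\in K$ and $\|\phi\|_{L^\infty}\le2\delta$}.
\end{align*}
The first one uses that $2/p=1/(k-\frac12)$. We apply them to $z(x,\cdot)$ for a.a.\ $x$, raise the first to the power $p$ and the others to the power $2$, and integrate over $\Omega$. For $z,z_1,z_2\in X$, this gives
\begin{align}
 &\sup_{t\in J}\|z'(t)\|_p\le c\,\|z\|_{L^\infty(\Omega\times J)}^{1-2/p}\|\dt^kz\|_{L^2(\Omega\times J)}^{2/p}, \label{interp}\\
 &\|z_1z_2\|_X\le c\,\|z_1\|_X\|z_2\|_X,\qquad \|f''(\by+z)-W\|_X\le c\,\|z\|_X\ \text{ if }\|z\|_X\le2\delta. \label{algebra}
\end{align}
Let $\cR(z):=f'(\by+z)-f'(\by)-Wz$. Then
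\[
 \cR(z_1)-\cR(z_2)=(z_1-z_2)\int_0^1\bigl(f''(\by+z_2+s(z_1-z_2))-W\bigr)\,ds.
\]
If $\|z_1\|_X,\|z_2\|_X\le2\delta$, we therefore have
\begin{align}
 &\|\cR(z_1)-\cR(z_2)\|_X\le c\,(\|z_1\|_X+\|z_2\|_X)\,\|z_1-z_2\|_X, \label{quadratic}\\
 &\|f'(\by+z_1)-f'(\by+z_2)\|_X\le c\,\|z_1-z_2\|_X. \label{lipschitz}
\end{align}

\begin{proposition}\label{Linear}
For every $F\in X$ there is a unique $H_0$-valued $z\in X\cap L^2(J;D(\cB))$ such that
\begin{equation}\label{linear}
 \cM z'+\cB z+Wz-F\in\cC\quad\text{a.e.\ in }J.
\end{equation}
It satisfies $\|z\|_X\le c_0\|F\|_X$, where $c_0$ depends on $\by$ only through $K$.
\end{proposition}

\begin{proof}
By \eqref{ehrling}, the form $(B^\sigma v,B^\sigma\phi)+(Wv,\phi)+\Lambda_0(v,\phi)_*$ is coercive on $V\cap H_0$, which is dense in $\cH$. By Lions' theorem \cite[Ch.~3]{LM}, the variational form of \eqref{linear} has a unique solution that vanishes for $t\le0$.

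Suppose first that $F\in C^\infty(\overline J;L^\infty(\Omega))$, and set $F_j:=\dt^jF$. The coefficients do not depend on time, and $F$ vanishes for $t\le0$. Hence $z\in C^\infty(\overline J;V)$, and $z_j:=\dt^jz$ is the solution with right-hand side $F_j$.

\step{First a priori estimate}
Testing the equation for $z_j$ by $z_j$ and using \eqref{ehrling}, we obtain
\begin{equation}\label{first}
 \|z_j\|_{L^2(J;V)}\le c\,\|F_j\|_{L^2(J;H)}\quad\text{for every }j\ge0.
\end{equation}
In particular, $\sup_t\|z(t)\|+\|z_k\|_{L^2(\Omega\times J)}\le c\,\|F\|_X$.

\step{Boundedness of the solution}
At every time we have
\[
 \cB z_j=F_j-Wz_j-\cM z_{j+1}+a_j\quad\text{with }a_j\in\cC.
\]
By \eqref{multiplier}, \eqref{gain} and \eqref{Mq}, for $q\in[2,\infty]$,
\[
 \|z_j(t)\|_{q^+}\le c\,\bigl(\|F_j(t)\|_\infty+\|z_j(t)\|_q+\|z_{j+1}(t)\|_q\bigr).
\]
All the $z_j$ belong to $L^\infty(J;H)$. After $k$ applications of this inequality, all of them belong to $L^\infty(\Omega\times J)$. Thus $z\in X$.

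\step{Second a priori estimate}
We apply \eqref{boot} to the equation for $j=0$. In view of \eqref{multiplier} and \eqref{Mq},
\[
 \|z(t)\|_\infty\le c\,\bigl(\|F(t)\|_\infty+\|z'(t)\|_p+\|z(t)\|\bigr).
\]
By \eqref{interp} and \eqref{first}, it follows that
\[
 \|z\|_{L^\infty(\Omega\times J)}\le c\,\|F\|_X+c\,\|z\|_{L^\infty(\Omega\times J)}^{1-2/p}\|F\|_X^{2/p}.
\]
The left-hand side is finite, so Young's inequality gives $\|z\|_X\le c_0\|F\|_X$.

\step{Limit}
For a general $F\in X$, we convolve in time with a standard mollifier supported in $(0,1/n)$. The resulting functions $F^n$ are smooth in time and vanish for $t\le0$. They satisfy $\|F^n\|_X\le\|F\|_X$ and converge to $F$ in $H^k(J;H)$. By \eqref{first}, the corresponding solutions converge in $H^k(J;V)$. By the equation and \eqref{multiplier}, they converge in $L^2(J;D(\cB))$ as well. The bound in $X$ is preserved in the limit.
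\end{proof}

\begin{proposition}\label{Nonlinear}
There is $\eta\in(0,\delta]$, depending on $\by$ only through $K$, with the following property. For every $F\in X$ with $\|F\|_X\le\eta$, there is $\cS(F)\in X$ such that
\[
 \|\cS(F)\|_X\le2c_0\|F\|_X\le\delta
\]
and $\by+\cS(F)$ is a regular path on $(0,2)$ with residual $F$. If $F_1=F_2$ for $t<s$, then $\cS(F_1)=\cS(F_2)$ for $t\le s$.
\end{proposition}

\begin{proof}
Since $\cB\by+f'(\by)-u\in\cC$, we have to solve \eqref{linear} with $F-\cR(z)$ in place of $F$. If $\eta$ is small, Proposition~\ref{Linear} and \eqref{quadratic} show that the corresponding map is a contraction of the closed ball of radius $2c_0\|F\|_X$ in $X$. The last claim follows from Proposition~\ref{Relative}.
\end{proof}

\section{Regularization near an equilibrium}\label{REG}

In this section we prove Theorem~\ref{Regularization}, with
\[
 N:=3k+3.
\]
After a translation in time, we may assume that $t_0=0$. We fix a solution $(y,\mu)$ and begin with one step of the iteration.

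\begin{lemma}\label{Step}
For every $\varkappa\in(0,1)$ there is a constant $C_\varkappa$, depending on $\by$ only through $K$ and independent of $y$, with the following property. Let $0\le t_1<t_2\le1$. Let $F\in X$ vanish for $t\ge t_1$ and satisfy $\|F\|_X\le\eta/2$. Put
\[
 g:=\by+\cS(F),\qquad D:=\|y(t_1)-g(t_1)\|_*,\qquad \Delta t:=t_2-t_1,
\]
and suppose that $C_\varkappa(\Delta t)^{-N}D\le\eta/2$. Then there is $G\in X$, vanishing for $t\notin(t_1,t_2)$, such that $\tilde g:=\by+\cS(F+G)$ satisfies
\begin{equation}\label{step}
 \|G\|_X\le C_\varkappa(\Delta t)^{-N}D,\qquad \|y(t_2)-\tilde g(t_2)\|_*\le\varkappa D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:=\vartheta\,\Delta t$, where $\vartheta\in(0,1/3)$ will be chosen at the end. The constants $c$ below do not depend on $\vartheta$.

\step{Choice of a good time}
Let $b:=y-g$. The residual of $g$ vanishes on $(t_1,t_2)$, so \eqref{relative} gives $\int_{t_1}^{t_2}\|b\|_V^2\le e^{2\Lambda_0}D^2$. Hence there is a time $s$ in the middle third of $(t_1,t_2)$ such that
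\begin{equation}\label{goodtime}
 M^2:=\|b(s)\|_V^2\le3e^{2\Lambda_0}D^2/\Delta t.
\end{equation}
Note that $[s-\gamma,s+\gamma]\subset(t_1,t_2)$.

\step{The low frequencies}
We set $\phi:=\Pi_0P_{1/\gamma}\,b(s)\in H_0$. Since $b(s)\in H_0$, we have $b(s)-\phi=\Pi_0(b(s)-P_{1/\gamma}b(s))$. The spectral theorem, \eqref{bernstein} and the boundedness of $e_*$ yield
\begin{equation}\label{phi}
 \|b(s)-\phi\|_*^2\le c\,\gamma M^2,\qquad \|\phi\|_V\le cM,\qquad
 \|\phi\|_\infty+\|\cB\phi\|_\infty\le c\,\gamma^{-k-1}M.
\end{equation}

\step{The control}
We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,+\infty)$, and we put
\[
 \chi_1(t):=\chi\Bigl(\frac{t-s}\gamma\Bigr),\qquad\chi_2(t):=\chi\Bigl(\frac{s-t}\gamma\Bigr).
\]
Thus $\chi_1$ rises from $0$ to $1$ on $[s-\gamma,s]$, and $\chi_2$ falls from $1$ to $0$ on $[s,s+\gamma]$. By \eqref{goodtime}, $M\le c\,\gamma^{-1}D$. Therefore
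\[
 \|\chi_1\phi\|_X\le c\,\gamma^{-2k-1}M\le c_*\gamma^{-N}D
\]
for a constant $c_*$ independent of $\vartheta$. We will take $C_\varkappa:=c_*\vartheta^{-N}$, after enlarging $c_*$ once. The smallness assumption then gives $\|\chi_1\phi\|_X\le\eta/2\le\delta$, and we may define
\[
 G:=\chi_2\,\bigl(\chi_1'\,\cM\phi+\chi_1\,\cB\phi+f'(g+\chi_1\phi)-f'(g)\bigr).
\]
This function vanishes for $|t-s|\ge\gamma$. By \eqref{Mq}, \eqref{lipschitz} and \eqref{phi}, the expression in parentheses has norm at most $c\,\gamma^{-2k-2}M$ in $X$. Multiplication by $\chi_2$ has norm at most $c\,\gamma^{-k}$ on $X$. Hence
\[
 \|G\|_X\le c\,\gamma^{-3k-2}M\le c_*\gamma^{-N}D,
\]
if $c_*$ is large enough. This is the first inequality in \eqref{step}. It also shows that $\|F+G\|_X\le\eta$, so that $\tilde g$ is well defined.

\step{The new error}
On $(0,s)$ we have $\chi_2=1$. By the definition of $G$, the function $g+\chi_1\phi$ is then a regular path on $(0,s)$ with residual $F+G$, and it starts from $\by$. By uniqueness, it equals $\tilde g$ on $[0,s]$. Thus
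\[
 y(s)-\tilde g(s)=b(s)-\phi.
\]
For $t>s$, the residual of $\tilde g$ is $G=\chi_2(\cB\phi+f'(g+\phi)-f'(g))$. It vanishes for $t\ge s+\gamma$, and it satisfies $\|G(t)\|_{V^*}\le c\|\phi\|_V\le cM$. We apply \eqref{relative} on $(s,t_2)$ and use \eqref{goodtime}--\eqref{phi}. This gives
\[
 \|y(t_2)-\tilde g(t_2)\|_*^2\le c\,\gamma M^2\le c\,\vartheta D^2.
\]
It remains to choose $\vartheta$ so that $c\,\vartheta\le\varkappa^2$.
\end{proof}

\step{Iteration}
We now fix
\[
 \varkappa:=2^{-N-1},\qquad \varepsilon_K:=\frac\eta{2^{N+2}C_\varkappa},\qquad s_n:=h(1-2^{-n}),\qquad D_0:=\|y(0)-\by\|_*\le\varepsilon_Kh^N.
\]
We construct functions $F_n\in X$ that vanish for $t\ge s_n$. Together with $g_n:=\by+\cS(F_n)$, they will satisfy
\begin{equation}\label{induction}
 \|y(s_n)-g_n(s_n)\|_*\le\varkappa^nD_0,\qquad \|F_n\|_X\le2^{N+1}(1-2^{-n})\,C_\varkappa h^{-N}D_0.
\end{equation}
We start from $F_0:=0$. Suppose that $F_n$ is given. Then $\|F_n\|_X\le\eta/2$, and
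\[
 C_\varkappa(s_{n+1}-s_n)^{-N}\varkappa^nD_0=2^{N-n}C_\varkappa h^{-N}D_0\le\eta/2.
\]
Thus Lemma~\ref{Step} applies on $(s_n,s_{n+1})$. It provides a function $G_n$ with
\[
 \|G_n\|_X\le2^{N-n}C_\varkappa h^{-N}D_0,
\]
and $F_{n+1}:=F_n+G_n$ satisfies \eqref{induction} with $n+1$ in place of $n$.

\step{Limit}
The sequence $F_n$ converges in $X$ to a function $F$ that vanishes for $t\ge h$ and satisfies $\|F\|_X\le\eta/2$. Let $z:=\cS(F)$ and $g:=\by+z$. Then
\begin{equation}\label{zbound}
 \|z\|_X\le\min\{\delta,\;c\,h^{-N}D_0\}.
\end{equation}
Since $F=F_n$ for $t<s_n$, we have $g(s_n)=g_n(s_n)$. Both $y$ and $g$ are continuous in $H$, so \eqref{induction} implies that $y(h)=g(h)$. The residual of $g$ vanishes on $(h,2)$. We conclude from \eqref{relative} that
\[
 y=\by+z\quad\text{on }[h,2].
\]
In view of \eqref{zbound}, $y$ is separated there, and the estimate for $y$ in \eqref{smoothing} holds.

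\step{The chemical potential}
For a.a.\ $t\in(h,2)$, \eqref{prima} gives $\mu=-\cN z'+a$ with $a(t)\in\cC$. By Proposition~\ref{Separated},
\[
 \cB z=-\cM z'-\bigl(f'(\by+z)-f'(\by)\bigr)+(a-\bmu).
\]
Hence $|a-\bmu|\le c(\|z\|+\|z'\|)$ by \eqref{multiplier}. Using \eqref{Mq} and \eqref{interp}, we obtain
\[
 \|\mu(t)-\bmu\|_\infty\le c\,(\|z(t)\|+\|z'(t)\|_p)\le c\,\|z\|_X.
\]
Together with \eqref{zbound}, this completes the proof of Theorem~\ref{Regularization}.\qed

\section{Eventual separation}\label{SEP}

\begin{proof}[Proof of Corollary~\ref{Criterion}]
The necessity is clear. Conversely, let all elements of $\omega(y)$ take their values in a compact set $K\subset I$. By Proposition~\ref{Flow}, for every large integer $n$ there is an equilibrium $\by_n\in\omega(y)$ with $\|y(n)-\by_n\|_*\le\min\{\varepsilon_K,\delta/C_K\}$, where $\delta$ is as in Section~\ref{FORCED}. By Theorem~\ref{Regularization} with $h=1$, the solution takes its values in $K+[-\delta,\delta]$ on $(n+1,n+2)$.
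\end{proof}

The next result adapts the usual truncation argument for the stationary problem (cf.~\cite[Prop.~6.1]{AW}). It is the only place where (M) and (S) are used.

\begin{proposition}\label{Equilibria}
If {\rm(M)} and {\rm(S)} hold, all equilibria take their values in one compact set $K_0\subset I$.
\end{proposition}

\begin{proof}
Let $\by$ be an equilibrium. By \eqref{bounded}, $\|\by\|_V\le c$. The functional
\[
 \Psi(z):=E(z)+\tfrac\ell2\|z-\by\|^2
\]
is convex on $V$, and $\by$ minimizes it over $\cX$ by \eqref{subdiff}. We claim that there is $\nu\in\cC$, with $|\nu|\le c$, such that
\begin{equation}\label{lagrange}
 \Psi(z)\ge\Psi(\by)+(\nu,z-\by)\quad\text{for every }z\in V.
\end{equation}
If $\lambda_1>0$, we take $\nu=0$. If $\lambda_1=0$, we consider the convex function
\[
 j(s):=\inf\{\Psi(z):\ z\in V,\ \mean z=s\}.
\]
It is bounded below by \eqref{coerc}. Since the constants belong to $V$, it is bounded above on a fixed neighborhood of $m\in I$. Both bounds are independent of $\by$. Hence $j$ has a subgradient $|\Omega|\nu$ at $m$ with $|\nu|\le c$, and \eqref{lagrange} follows.

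By (S), there is a positive $a\in I$, independent of $\by$, such that $f'\ge R$ on $[a,\sup I)$, where $R\ge|\nu|+\|u\|_\infty+1$. Let $w:=\max\{\by-a,0\}$. For $0<\epsilon<1$, put
\[
 z:=\by-\epsilon w=(1-\epsilon)\by+\epsilon\min\{\by,a\}.
\]
By (M), $z\in V$ and $\|B^\sigma z\|\le\|B^\sigma\by\|$. Moreover, $f(z)\le f(\by)-\epsilon Rw$ almost everywhere. Thus \eqref{lagrange} yields $\iO w\le\frac\ell2\epsilon\|w\|^2$. Letting $\epsilon\searrow0$, we find that $\by\le a$. The lower bound is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\,$i)$]
Take $K_0$ from Proposition~\ref{Equilibria}, and let $\delta$ correspond to $K_0$. Set
\[
 K:=K_0+[-\delta,\delta],\qquad\varepsilon:=\min\{\varepsilon_{K_0},\delta/C_{K_0}\}.
\]
By \eqref{multiplier}, the chemical potentials of all equilibria are bounded by one constant. By Proposition~\ref{Flow}\,$ii)$ and a contradiction argument, there is $\eta_0\in(0,\varepsilon/2]$ with the following property: if $\zeta\in\partial E(w)$ and $\|\zeta\|_*\le\eta_0$, then $\|w-\by\|_*\le\varepsilon/2$ for some equilibrium $\by$.

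Let $n\ge2$ be an integer such that
\begin{equation}\label{quiet}
 \int_{n-2}^{n-1}\|y'\|_*^2<\eta_0^2.
\end{equation}
Then there is $s\in(n-2,n-1)$ with $-y'(s)\in\partial E(y(s))$ and $\|y'(s)\|_*\le\eta_0$. Moreover, $\|y(n-1)-y(s)\|_*\le\eta_0$. Hence $\|y(n-1)-\by\|_*\le\varepsilon$ for some equilibrium $\by$. Theorem~\ref{Regularization}, with $t_0=n-1$ and $h=1$, gives \eqref{sep}. Finally, by \eqref{energy}, condition \eqref{quiet} fails for at most $\eta_0^{-2}(E(y_0)-\inf_\cX E)$ values of $n$.
\end{proof}

\step{Sharpness of the range of $\sigma$}
We now justify Remark~\ref{Sharp}. Let $\sigma>1/2$. Then $a:=1+2\sum_{n\ge1}n^{1-4\sigma}$ is finite, and we define
\[
 w_1(s):=a(1-\cos s)-2\sum_{n\ge1}n^{-1-4\sigma}(1-\cos ns).
\]
Since $0\le1-\cos ns\le n^2(1-\cos s)$, we have
\begin{equation}\label{twosided}
 1-\cos s\le w_1(s)\le a(1-\cos s).
\end{equation}
We choose an integer $j\ge3$ with $j^{4\sigma}\ge2a$, and we set $w(x):=j^{-4\sigma}w_1(jx_1)$. Thus $0\le w\le1$. We have $\cB\cos(nx_1)=n^{4\sigma}\cos(nx_1)$ and $2\sum_{n\ge1}n^{-1}\cos ns=-\ln(2-2\cos s)$. Therefore $w\in D(\cB)$, and
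\[
 \cB w=-a\cos(jx_1)-\ln(2-2\cos(jx_1)).
\]
By \eqref{twosided}, $\cB w+\ln w$ is bounded. Let $\by:=1-w$. Then
\[
 u:=\cB\by+f_{log}'(\by)=-(\cB w+\ln w)+\ln(2-w)-2c_1\by
\]
belongs to $L^\infty(\Omega)$, and $(\by,0)$ is a stationary solution for this source, with $\mean\by\in(0,1)$. The function $\by$ is continuous and equals $1$ where $x_1=2\pi/j$. Hence this solution is never separated.

\section{Convergence to equilibrium}\label{CONV}

Throughout this section, $\cB$ satisfies (E), $f$ is real analytic in $I$, and $\by$ is a separated equilibrium. The constants may now depend on $\by$. The gradient inequality below holds in a neighborhood of $\by$ in the weak norm, and it requires no separation of the argument $w$.

\begin{proposition}\label{Loj}
There are $\theta\in(0,1/2]$ and $\rho,C>0$ such that
\begin{equation}\label{LS}
 |E(w)-E(\by)|^{1-\theta}\le C\,\|\zeta\|_*
\end{equation}
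whenever $\zeta\in\partial E(w)$, $\|w-\by\|_*\le\rho$ and $|E(w)-E(\by)|\le1$.
\end{proposition}

\begin{proof}
Let $P:=P_{2\ell+1}$ and $\kappa:=\ell+1$. Expanding in the eigenfunctions of $\cB$, we see that
\begin{equation}\label{strong}
 2Q(v)+\kappa\|Pv\|^2\ge\tfrac12\|v\|_V^2\quad\text{for every }v\in V.
\end{equation}

\step{An analytic family of separated states}
Let $Z:=\{v\in D(\cB)\cap H_0:\ \cB v\in L^p(\Omega)\}$, with the norm $\|\cB v\|_p+\|v\|$. By (E), this Banach space is embedded in $L^\infty(\Omega)$. For $(v,a,\xi)\in Z\times\cC\times PH$ near the origin, we consider the equation
\begin{equation}\label{implicit}
 \cB v+f'(\by+v)-f'(\by)+\kappa(Pv-\xi)-a=0.
\end{equation}
As $\by$ is separated, the left-hand side is an analytic map with values in $L^p(\Omega)$. Its derivative at the origin with respect to $(v,a)$ is
\[
 (v,a)\mapsto\cB v+f''(\by)v+\kappa Pv-a.
\]
This is an isomorphism from $Z\times\cC$ onto $L^p(\Omega)$. Indeed, by \eqref{strong} and the Lax--Milgram lemma on $V\cap H_0$, every right-hand side in $L^p(\Omega)$ has exactly one preimage with $v\in D(\cB)\cap H_0$, and $v\in Z$ by \eqref{boot}. The analytic implicit function theorem \cite[Thm.~15.3]{Dei} provides an analytic solution $\xi\mapsto(v(\xi),a(\xi))$ of \eqref{implicit} near $\xi=0$, with $v(0)=0$.

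The state $z(\xi):=\by+v(\xi)$ is separated, and
\begin{equation}\label{zeq}
 \cB z(\xi)+f'(z(\xi))-u-\kappa(\xi-Pv(\xi))\in\cC.
\end{equation}
The function
\[
 \cG(\xi):=E(z(\xi))+\tfrac\kappa2\|\xi-Pv(\xi)\|^2
\]
is analytic near the origin of the finite-dimensional space $PH$, and $\cG(0)=E(\by)$. By \eqref{zeq}, the terms that contain the derivative of $v(\xi)$ cancel when we differentiate, so that
\[
 \nabla\cG(\xi)=\kappa(\xi-Pv(\xi)).
\]
By the \L ojasiewicz inequality \cite{Loj}, there is $\theta\in(0,1/2]$ such that
\begin{equation}\label{finite}
 |\cG(\xi)-E(\by)|^{1-\theta}\le c\,\|\nabla\cG(\xi)\|\quad\text{for small }\xi.
\end{equation}

\step{Comparison with an arbitrary state}
Let $w$ and $\zeta$ be as in the statement. We may assume that $\|\zeta\|_*\le1$, since \eqref{LS} is trivial otherwise. By \eqref{bounded} and Ehrling's lemma, $\xi:=P(w-\by)$ is small if $\rho$ is small. Put $z:=z(\xi)$ and $b:=w-z\in H_0$. Then $Pb=\xi-Pv(\xi)$. From \eqref{subdiff}, and from \eqref{tangent} combined with \eqref{zeq}, we obtain
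\begin{equation}\label{sandwich}
 \kappa\|Pb\|^2+Q(b)\le E(w)-E(z)\le(\zeta,b)_*-Q(b).
\end{equation}
Hence $\frac12\|b\|_V^2\le(\zeta,b)_*$ by \eqref{strong}, and so $\|b\|_V\le c\|\zeta\|_*$. Returning to \eqref{sandwich}, we infer that
\[
 |E(w)-\cG(\xi)|\le c\,\|\zeta\|_*^2,\qquad\|\nabla\cG(\xi)\|=\kappa\|Pb\|\le c\,\|\zeta\|_*.
\]
Since $2(1-\theta)\ge1$ and $\|\zeta\|_*\le1$, these inequalities and \eqref{finite} give \eqref{LS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Convergence}]
By Proposition~\ref{Flow}, $\by$ is an equilibrium, and the function $\Delta(t):=E(y(t))-E(\by)$ decreases to $0$. If $\Delta$ vanishes at some time, then $y$ is constant from then on and equals $\by$. So we assume that $\Delta>0$. As long as $\Delta\le1$ and $\|y-\by\|_*\le\rho$, \eqref{energy} and \eqref{LS} give
\begin{equation}\label{length}
 -\frac d{dt}\Delta^\theta=\theta\Delta^{\theta-1}\|y'\|_*^2\ge\frac\theta C\,\|y'\|_*.
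\end{equation}
We choose $t_1$ such that $\Delta(t_1)\le1$, $\|y(t_1)-\by\|_*<\rho/2$ and $C\theta^{-1}\Delta(t_1)^\theta<\rho/2$. By \eqref{length}, the trajectory never leaves the ball of radius $\rho$ around $\by$ after the time $t_1$. It thus has finite length, and
\[
 \|y(t)-\by\|_*\le\int_t^\infty\|y'\|_*\le C\theta^{-1}\Delta(t)^\theta\quad\text{for }t\ge t_1.
\]
Moreover, $\Delta'\le-C^{-2}\Delta^{2-2\theta}$ for $t\ge t_1$. Integrating this inequality yields the stated rate.

Next, $0\in\partial E(\by)$ implies that $Q(y(t)-\by)\le\Delta(t)$. Together with \eqref{ehrling}, this gives the convergence in $V$. The last assertion of the theorem follows from Propositions~\ref{Flow} and~\ref{Equilibria}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\,$ii)$]
By Theorem~\ref{Convergence}, we have $\|y(n)-\by\|_*\le c\,\varrho(n)$ for a separated equilibrium $\by$. For all large integers $n$, we may therefore apply Theorem~\ref{Regularization} with $t_0=n$ and $h=1$. Since $\varrho(n)\le c\,\varrho(t)$ for $t\in(n+1,n+2)$, we obtain \eqref{rate}.
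\end{proof}

\end{document}
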